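# Homology Representations Arising from Torus Quotients of Grassmannians and Flag Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The compact torus $T^n$ acts on the Grassmannian of $k$-planes in $\mathbb C^n$, and the orbit space maps onto a hypersimplex. We determine the rational homology of this orbit space, with its action of the symmetric group, for all $n$ and $k$. This solves the rational form of the homology problem studied by Buchstaber and Terzić, for which earlier answers cover $\min(k,n-k)\le2$. More generally, let $G$ be a compact simple Lie group of rank $r$, with maximal torus $T$ and Weyl group $W$, and let $L\supseteq T$ be a closed connected subgroup. We prove that the reduced rational homology of $T\backslash G/L$ is concentrated in degrees $r+2,r+4,\dots$, and that the integral homology has torsion only at primes dividing $|W|$. The Hopf trace formula then gives the character of $W$ in every degree.

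# Chapter 1. Introduction

## 1.1 Weyl Groups and Flag Manifolds

Throughout, $G$ is a compact connected Lie group with simple Lie algebra. We fix a maximal torus $T$, with Lie algebra $\mathfrak t$, dimension $r$ and normalizer $N$. The Weyl group is $W=N/T$, the root system is $\Phi$, and $\Delta$ is a set of simple roots. Dividing $G$ by its center changes none of the coset spaces below, so we assume that the center is trivial. The roots then generate the character group of $T$.

**Definition 1.1.1.** A **flat** is an intersection of root hyperplanes in $\mathfrak t$, with $\mathfrak t$ itself included. The flats form a poset $\mathcal L$ under inclusion. For $F\in\mathcal L$, let $T_F$ be the subtorus with Lie algebra $F$, let $G_F$ be its centralizer in $G$, and let $W_F$ be the Weyl group of $G_F$. If $T$ acts on $M$, then $M^F$ denotes the fixed set of $T_F$.

**Definition 1.1.2.** The **flag manifold** of $G$ is $X=G/T$. The **support** of $w\in W$ is the set $\operatorname{supp}(w)$ of simple roots whose reflections occur in a reduced word for $w$.

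**Proposition 1.1.3.** *The space $X$ is a disjoint union of $T$-stable cells $C_w$, $w\in W$, with the following properties.*

(i) *The closure of $C_w$ is the union of the $C_v$ with $v\le w$ in Bruhat order. For such $v$ we have $\operatorname{supp}(v)\subseteq\operatorname{supp}(w)$.*

(ii) *As a $T$-space, $C_w$ is a complex representation whose weights are roots. These weights have the same linear span as $\operatorname{supp}(w)$.*

*In particular, the Lie algebra $\mathfrak t_x$ of the stabilizer $T_x$ is a flat for every $x\in X$.*

*Proof.* This is the Bruhat decomposition; see [Sp, §§8.3, 8.5]. If $s_{i_1}\cdots s_{i_l}$ is a reduced word for $w$, the weights are the roots $s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$. The $j$-th of these is congruent to $\alpha_{i_j}$ modulo $\alpha_{i_1},\dots,\alpha_{i_{j-1}}$, which gives the statement about spans. ∎

**Lemma 1.1.4.** *Every root is $W$-conjugate to a root of **full support**, meaning one in which every simple root has a nonzero coefficient.*

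*Proof.* Every root is conjugate to a dominant root $\beta$. Suppose that some coefficient of $\beta$ vanishes. Since the Coxeter graph is connected, some simple root $\alpha$ with coefficient zero is adjacent to one with positive coefficient. Then $(\beta,\alpha)<0$, contrary to dominance. ∎

**Lemma 1.1.5.** *Let $A\subseteq\Phi$. Every prime dividing the number of components of $\bigcap_{\alpha\in A}\ker\alpha\subseteq T$ divides $|W|$.*

*Proof.* The component group is dual to the torsion subgroup of $\mathbb Z\Phi/\mathbb ZA$, and $\mathbb ZA$ is spanned by the closed subsystem $\mathbb ZA\cap\Phi$. By [SS, I, §4], only bad primes occur in this torsion. There are none in type $A$. They are $2$ in types $B,C,D$, they are $2,3,5$ in type $E_8$, and they are $2,3$ in the other types. Each divides $|W|$. ∎

## 1.2 Representation Theory of $S_n$

Characters of symmetric groups will be recorded as symmetric functions; see [Ma, Chapter I] for details.

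Let $\Lambda$ be the ring of symmetric functions over $\mathbb Z$ in an alphabet $\mathbf x$, and let $h_n$ be the complete symmetric function. We work in $\Lambda[[q,z_1,\dots,z_s]]$. For $\mathbf n\in\mathbb Z_{\ge0}^s$, write $z^{\mathbf n}=\prod z_i^{n_i}$ and $|\mathbf n|=\sum n_i$. Let $\psi_j$ raise every variable, including $q$ and the $z_i$, to the $j$-th power. The plethystic exponential
$$\operatorname{Exp}(f)=\exp\Big(\sum_{j\ge1}\psi_j(f)/j\Big)$$
is a bijection from the ideal $(z_1,\dots,z_s)$ to $1+(z_1,\dots,z_s)$. Its inverse is denoted by $\operatorname{Log}$.

**Definition 1.2.1.** A **graded species** $E$ assigns to each nonempty finite set $B$, functorially in bijections, a $\mathbb Z/2$-graded rational vector space $E[B]$. This space is further graded by the monomials $q^mz^{\mathbf n}$ with $|\mathbf n|=|B|$, and the pieces are finite dimensional.

The **characteristic** $\operatorname{ch}E$ is the sum of the Frobenius characteristics of the pieces of $E[\{1,\dots,n\}]$, $n\ge1$. Each piece is weighted by its monomial, and odd pieces are counted negatively. For a set partition $\pi$, put $E(\pi)=\bigotimes_{B\in\pi}E[B]$, with the usual sign rule for permuting odd factors.

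**Lemma 1.2.2.** (i) *The species $B\mapsto\bigoplus_\pi E(\pi)$, where $\pi$ runs over the partitions of $B$, has characteristic $\operatorname{Exp}(\operatorname{ch}E)-1$.*

(ii) *The graded supertrace on $E(\pi)$ of a permutation preserving $\pi$ depends on $E$ only through $\operatorname{ch}E$.*

*Proof.* Part (i) is the description of plethysm by wreath products; see [Ma, I, Appendix A] and [GK, §7]. In (ii), the supertrace is a product over the cycles of blocks. A cycle of length $j$ contributes the supertrace of the return map on one block, with $q$ and the $z_i$ raised to the $j$-th power. ∎

## 1.3 The Orbit Spaces

**Definition 1.3.1.** Put $Y=T\backslash G/T$. The group $W\times W$ acts on $Y$ by $(u,v)\cdot TgT=Tugv^{-1}T$. If $L\supseteq T$ is a closed connected subgroup of $G$, then $W_L\subseteq W$ denotes its Weyl group. The group $W$ acts on the orbit space $T\backslash G/L$ from the left.

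**Example 1.3.2.** Let $\mathrm{Gr}(n,k)$ be the Grassmannian of $k$-planes in $\mathbb C^n$, and let $Q(n,k)=\mathrm{Gr}(n,k)/T^n$. This has the form $T\backslash G/L$ with $G=PU(n)$, $r=n-1$ and $W=S_n$. Sending a plane to the diagonal of its orthogonal projection matrix maps $Q(n,k)$ onto the hypersimplex
$$J(n,k)=\Big\{x\in[0,1]^n\ \Big|\ \sum x_i=k\Big\}.$$
This map is a homeomorphism when $k=1$ or $k=n-1$.

The problem of finding the topology of $Q(n,k)$, and in particular its homology, is the subject of a series of papers by Buchstaber and Terzić. They proved that $Q(4,2)\cong S^5$ [BT1], and that the nonzero reduced homology groups of $Q(5,2)$ are $H_5=\mathbb Z/2$ and $H_8=\mathbb Z$ [BT2]; see also Süß [Su1]. Ivanović and Terzić [IT] study the mod 2 homology of $Q(n,2)$. By [HK], $Q(n,2)$ is the space of spatial $n$-gons of fixed perimeter up to rigid motion. It is therefore one of the shape spaces whose homology is computed in [KBCL]. We know of no earlier computation with $3\le k\le n-3$.

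Among other homogeneous spaces, the quotient of the flag manifold of $\mathbb C^3$ is $S^4$ [BT3], and the quotients of $\mathbb HP^2$ and $G_2/SU(3)$ are $S^5$ and $S^4$ [Ay]. Oriented Grassmannians of real planes are treated in [Su2], and actions of complexity one in general position in [KT, AM]. The closest general result is the acyclicity theorem of Ayzenberg and Masuda [AM], which gives $\widetilde H_i(Q(n,k))=0$ for $i\le4$.

We determine the rational homology of every $T\backslash G/L$ as a representation of $W$. The main results are Theorems 3.2.2, 4.3.1 and 4.4.1. We do not determine the torsion at primes dividing $|W|$. The example of $Q(5,2)$ shows that such torsion can occur.

The plan is that of Harper's work on subcomplexes of $J(n,k)$ [Ha], which builds on Green's work on the half cube [Gr]. A Morse decomposition based at one vertex breaks the symmetry but shows that the homology is concentrated. The Hopf trace formula, applied to a symmetric chain complex, then recovers the representation. Here the Bruhat cells replace the acyclic matching, and the homology is concentrated in one parity. The additional cancellation that this requires comes from the homotopy in Lemma 3.1.1.

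## 1.4 Cohomology of Orbit Spaces

Until the end of Chapter 3, cohomology has coefficients in a field $\mathbb F$, which is either $\mathbb Q$ or $\mathbb F_\ell$ for a prime $\ell$ not dividing $|W|$. A space is **acyclic** if it has the cohomology of a point. All compact spaces that we consider are semialgebraic, and hence are finite polyhedra.

We use the following standard facts; see [Br1].

- A closed subset $B\subseteq A$ gives a long exact sequence relating the compactly supported groups $H_c^*(A\setminus B)$, $H_c^*(A)$ and $H_c^*(B)$.
- If a finite group $\Gamma$ has order invertible in $\mathbb F$, then $H_c^*(A/\Gamma)=H_c^*(A)^\Gamma$ (transfer).
- A map of compact spaces with acyclic fibers induces an isomorphism on cohomology (Vietoris–Begle).

**Theorem 1.4.1 (Oliver).** *Let a compact Lie group act with finitely many orbit types on an acyclic compact polyhedron. Then the orbit space is acyclic.*

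*Proof.* See [Ol]. ∎

**Lemma 1.4.2.** *Let $\Gamma$ be a compact connected Lie group, with maximal torus $T_\Gamma$, normalizer $N_\Gamma$ and Weyl group $W_\Gamma$. Suppose that $|W_\Gamma|$ is invertible in $\mathbb F$.*

(i) *For each torus $S\subseteq\Gamma$, possibly trivial, the fixed set $(\Gamma/N_\Gamma)^S$ is acyclic.*

(ii) *If $\Gamma$ acts smoothly on a compact manifold $M$, then $H^*(M/\Gamma)\cong H^*(M/T_\Gamma)^{W_\Gamma}$.*

*Proof.* Both parts are well known. The integral cohomology of $\Gamma/T_\Gamma$ is free, and its rational cohomology is the regular representation of $W_\Gamma$ [Bo]. The invariants over $\mathbb F$ are therefore one dimensional, so $\Gamma/N_\Gamma$ is acyclic.

This space is the set of maximal tori of $\Gamma$. A maximal torus is normalized by $S$ exactly when it contains $S$, that is, when it is a maximal torus of the centralizer of $S$. The centralizer is connected, and the order of its Weyl group divides $|W_\Gamma|$. Applying the first paragraph to it proves (i).

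The fibers of $M/N_\Gamma\to M/\Gamma$ are quotients of $\Gamma/N_\Gamma$ by stabilizer subgroups. They are acyclic by Theorem 1.4.1, and (ii) follows from Vietoris–Begle and transfer. ∎

**Theorem 1.4.3 (Atiyah, Bredon).** *Let $T$ act smoothly on a closed manifold $M$ with no odd rational cohomology. Let $M_p$ be the union of the orbits of dimension at most $p$. Then the natural sequence of rational equivariant cohomology groups*
$$0\to H_T^*(M)\to H_T^*(M_0)\to H_T^{*+1}(M_1,M_0)\to\cdots\to H_T^{*+r}(M_r,M_{r-1})\to0$$
*is exact.*

*Proof.* See [Br2, Main Lemma] or [AFP]. ∎

This sequence is also the main tool in the study of orbit spaces in [AM].

# Chapter 2. Two Filtrations of $T\backslash G/T$

The space $Y$ can be filtered by the dimensions of orbits or by the supports of Bruhat cells. Only the first filtration is stable under $W\times W$. Section 2.1 treats a single cell, and Section 2.2 uses the result to compare the two filtrations.

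## 2.1 Linear Actions

**Definition 2.1.1.** A locally compact space $A$ has **type $p$** if $H_c^i(A)=0$ unless $i\in\{p,p+2,p+4,\dots\}$.

If a closed subset of $A$ and its complement both have type $p$, then so does $A$.

Let a compact abelian Lie group $D$ act on $V=\mathbb C^m$ through characters $\alpha_1,\dots,\alpha_m$. The **rank** of $V$ is the dimension of the span of the differentials $d\alpha_j$. We call the action **admissible** if, for every $A\subseteq\{1,\dots,m\}$, the number of components of $\bigcap_{j\in A}\ker\alpha_j$ is invertible in $\mathbb F$. The empty intersection is $D$. Put
$$V_p=\{v\in V\mid\dim Dv\le p\}.$$

The case $p=\rho$ of the next lemma is due to Hughes and Swartz [HS]. We need it for every $p\le\rho$.

**Lemma 2.1.2.** *If $V$ is admissible of rank $\rho$ and $0\le p\le\rho$, then $V_p/D$ has type $p$.*

*Proof.* We use induction on $m$. Suppose first that $p\ge1$, and that there is an index $j$ such that $d\alpha_j\ne0$ and the other differentials have rank at least $p$. Let $V'$ be the hyperplane $v_j=0$. The closed subset $V'_p/D$ has type $p$ by induction.

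Let $D'=\ker\alpha_j$, and write $V''$ for $V'$ regarded as a representation of $D'$. It is admissible of rank $\rho-1$. Since $\alpha_j$ is onto, any orbit with $v_j\neq0$ contains a point with $v_j>0$, and this point is unique up to $D'$. The dimension of the orbit is one more than that of the $D'$-orbit of the remaining coordinates. Hence
$$(V_p/D)\setminus(V'_p/D)\cong(0,\infty)\times(V''_{p-1}/D').$$
This has type $p$ by induction, and so $V_p/D$ has type $p$.

Otherwise, either $p=0$, or $p=\rho\ge1$ and the nonzero differentials are linearly independent. Let $a$ be the number of zero differentials, and let $D^0$ be the identity component of $D$. In both cases
$$V_p/D^0\cong\mathbb C^a\times[0,\infty)^p.$$
The compactly supported cohomology of this space lies in degree $2a$ if $p=0$, and vanishes if $p\ge1$. Transfer for $D/D^0$ completes the proof. ∎

## 2.2 Comparison of the Filtrations

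**Definition 2.2.1.** For $0\le p\le r$, let $X_p$ be the union of the $T$-orbits in $X$ of dimension at most $p$. Let $U_p$ be the union of the cells $C_w$ with $|\operatorname{supp}(w)|\le p$. Put
$$Y_p=T\backslash X_p,\qquad Z_p=T\backslash U_p,\qquad X_{-1}=Y_{-1}=\emptyset.$$

By Proposition 1.1.3, these sets are closed and $Z_p\subseteq Y_p$. The set $Y_0$ is finite, and $Y_r=Y$. A double coset lies in $Y_p$ exactly when its dimension is at most $r+p$. Thus $Y_p$ is stable under $W\times W$ and under the involution induced by $g\mapsto g^{-1}$.

**Proposition 2.2.2.** *Let $1\le p\le r$.*

(i) *The space $Y_p\setminus Y_{p-1}$ has type $p$.*

(ii) *The restriction maps $H^*(Y_p)\to H^*(Y_{p-1})$ and $H^*(Y_p)\to H^*(Z_{p-1})$ have the same kernel.*

*Proof.* Let $A=Y_p\setminus Z_{p-1}$ and $B=Y_{p-1}\setminus Z_{p-1}$. List the elements $w$ with $|\operatorname{supp}(w)|\ge p$ in order of increasing length. This filters $A$ and $B$ by closed subsets, with successive differences $(C_w)_p/T$ and $(C_w)_{p-1}/T$ respectively.

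Each of these cells has rank at least $p$ by Proposition 1.1.3, and is admissible by Lemma 1.1.5. By Lemma 2.1.2, $A$ has type $p$ and $B$ has type $p-1$.

The restriction $H_c^*(A)\to H_c^*(B)$ is therefore zero. Since $A\setminus B=Y_p\setminus Y_{p-1}$, we obtain exact sequences
$$0\to H_c^{i-1}(B)\to H_c^i(Y_p\setminus Y_{p-1})\to H_c^i(A)\to0.$$
These prove (i). The two kernels in (ii) are the images in $H^*(Y_p)$ of $H_c^*(Y_p\setminus Y_{p-1})$ and of $H_c^*(A)$. They agree because the first group maps onto the second. ∎

# Chapter 3. Concentration of the Homology in a Single Parity

In this chapter we show that every inclusion $Y_{p-1}\subseteq Y_p$ is zero on reduced cohomology. Section 3.1 supplies two facts about the left action of $W$, and Section 3.2 combines them with Proposition 2.2.2.

## 3.1 The Action of the Weyl Group

**Lemma 3.1.1.** *Let $1\le p\le r$, and let $\beta$ be a root of full support. The inclusion $\iota:Z_{p-1}\to Y_p$ is homotopic to $(s_\beta,1)\circ\iota$.*

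*Proof.* Let $D=\ker\beta\subseteq T$, and let $x\in C_w\subseteq U_{p-1}$. The set $\operatorname{supp}(w)$ is a proper subset of $\Delta$, so its span does not contain $\beta$. By Proposition 1.1.3(ii), $\beta$ is nonzero on $\mathfrak t_x$. It follows that $T=DT_x$, so $Tx=Dx$. The continuous bijection
$$D\backslash U_{p-1}\longrightarrow T\backslash U_{p-1}=Z_{p-1}$$
is a homeomorphism by compactness.

Let $G(\beta)$ be the connected three dimensional subgroup of $G$ attached to $\beta$. The group $D$ acts trivially on its Lie algebra, and so commutes with it. Choose a path $\gamma$ in $G(\beta)$ from the identity to a representative of $s_\beta$. The map
$$U_{p-1}\times[0,1]\to X,\qquad(x,\tau)\mapsto\gamma(\tau)x,$$
is $D$-equivariant.

The point $\gamma(\tau)x$ is fixed by $D\cap T_x$, which has codimension at most $p$ in $T$. The map therefore takes values in $X_p$. It descends to the required homotopy $Z_{p-1}\times[0,1]\to Y_p$. ∎

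**Example 3.1.2.** In type $A_{n-1}$ we have $\beta=\pm(\epsilon_1-\epsilon_n)$, and $\gamma$ rotates the first coordinate axis into the last one.

**Lemma 3.1.3.** *For $0\le p\le r$, we have $\widetilde H^*(Y_p)^{W\times1}=0$.*

*Proof.* Inversion preserves $Y_p$ and exchanges the two factors of $W\times W$. By transfer, it is enough to show that $Y_p/(1\times W)$ is acyclic. This space is the quotient by $T$ of
$$\bigcup_{\operatorname{codim}F\le p}(G/N)^F.$$
Every intersection of members of this finite union is the fixed set of a subtorus, and is acyclic by Lemma 1.4.2(i). The union is acyclic by Mayer–Vietoris, and its quotient is acyclic by Theorem 1.4.1. ∎

## 3.2 The Concentration Theorem

**Proposition 3.2.1.** *For $1\le p\le r$, the restriction $\widetilde H^*(Y_p)\to\widetilde H^*(Y_{p-1})$ is zero.*

*Proof.* Let $\mathcal K$ be the kernel of $H^*(Y_p)\to H^*(Y_{p-1})$. It is stable under $W=W\times1$. By Proposition 2.2.2(ii), it is also the kernel of restriction to $Z_{p-1}$.

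If $\beta$ has full support, Lemma 3.1.1 now gives $\xi-s_\beta\xi\in\mathcal K$ for every class $\xi$. Thus $s_\beta$ acts trivially on $H^*(Y_p)/\mathcal K$, and so do its conjugates. By Lemma 1.1.4, all of $W$ acts trivially on this quotient.

Every class is therefore congruent modulo $\mathcal K$ to its average over $W$. By Lemma 3.1.3, that average is a multiple of the unit class. ∎

For $m\ge0$, put
$$\mathcal C^p_m=H_c^{p+2m}(Y_p\setminus Y_{p-1}).$$
We can now prove the main result of this chapter.

**Theorem 3.2.2.** *Let $K$ and $L$ be closed connected subgroups of $G$ containing $T$.*

(i) *For each $m\ge0$ there is an exact sequence of $W\times W$-modules*
$$0\to H^{2m}(\mathrm{point})\to\mathcal C^0_m\to\mathcal C^1_m\to\cdots\to\mathcal C^r_m\to\widetilde H^{r+2m}(Y)\to0.$$

(ii) *We have $H^*(K\backslash G/L)\cong H^*(Y)^{W_K\times W_L}$, and $\widetilde H^i(K\backslash G/L)=0$ unless $i\in\{r,r+2,r+4,\dots\}$.*

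(iii) *The integral homology of $K\backslash G/L$ has no $\ell$-torsion for primes $\ell$ not dividing $|W|$.*

*Proof.* By Proposition 3.2.1, for $1\le p\le r$ there are exact sequences
$$0\to\widetilde H^{i-1}(Y_{p-1})\to H_c^i(Y_p\setminus Y_{p-1})\to\widetilde H^i(Y_p)\to0.$$
Splicing these, with $i=p+2m$, gives (i).

The sequence for $p=r$, together with Proposition 2.2.2(i), gives the vanishing in (ii) for $Y$. Lemma 1.4.2(ii), applied to the action of $K\times L$ on $G$, gives the isomorphism. The vanishing in general follows.

Finally, $\ell$-torsion would produce reduced cohomology over $\mathbb F_\ell$ in two consecutive degrees, which (ii) forbids. ∎

We will see in Corollary 4.3.2 that degree $r$ does not occur either.

# Chapter 4. Homology Representations

From now on the coefficients are rational. Homology and cohomology then have the same characters. Section 4.1 gives a recurrence for the Betti numbers of $Q(n,k)$. The remaining sections find the characters for every $T\backslash G/L$.

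## 4.1 Betti Numbers over the Hypersimplex

By Theorem 3.2.2, all reduced Betti numbers of $Q(n,k)$ are recorded by
$$b_{n,k}(q)=\sum_{m\ge0}\dim\widetilde H_{n-1+2m}(Q(n,k))\,q^m.$$
Example 1.3.2 gives $b_{n,1}=b_{n,n-1}=0$.

**Lemma 4.1.1 (Hughes–Swartz).** *Let $V$ be as in Section 2.1, of rank $\rho$. Let $\mathsf T(x,y)$ be the Tutte polynomial of the matroid of the $d\alpha_j$. Then*
$$\sum_i\dim H_c^i(V/D)\,t^i=t^\rho\,\mathsf T(0,t^2).$$

*Proof.* This is in [HS], and it can also be read from the proof of Lemma 2.1.2 with $p=\rho$. The long exact sequence there splits by parity, which gives the deletion–contraction rule. The terminal cases give $t^{2a}$ for $a$ loops, and $0$ if there is a coloop. ∎

**Definition 4.1.2.** Regard a vertex $v$ of $J(n,k)$ as a sequence of 0's and 1's. Let $\Gamma_v$ be the graph on $\{1,\dots,n\}$ with an edge $\{i,j\}$ whenever $i<j$, $v_i=0$ and $v_j=1$. Let $\mathsf T_v$ be its Tutte polynomial.

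**Theorem 4.1.3.** *For $2\le k\le n-2$,*
$$b_{n,k}+b_{n-1,k}+b_{n-1,k-1}+b_{n-2,k-1}=\sum_v\mathsf T_v(0,q),$$
*where $v$ runs over the vertices of $J(n,k)$ with $v_1=0$ and $v_n=1$.*

*Proof.* Let $A$ and $B$ be the preimages in $Q(n,k)$ of the facets $x_n=0$ and $x_1=1$. Then
$$A\cong Q(n-1,k),\qquad B\cong Q(n-1,k-1),\qquad A\cap B\cong Q(n-2,k-1).$$
By Theorem 3.2.2, the reduced cohomology of $A$ and $B$ has the opposite parity to that of $A\cap B$. The Mayer–Vietoris sequence gives
$$\widetilde H^i(A\cup B)\cong\widetilde H^i(A)\oplus\widetilde H^i(B)\oplus\widetilde H^{i-1}(A\cap B).$$
This has the opposite parity to $\widetilde H^*(Q(n,k))$. Hence the coefficient of $q^m$ on the left side of the formula is $\dim H_c^{n-1+2m}(O)$, where $O$ is the complement of $A\cup B$.

The Schubert cell of a vertex $v$ consists of the planes with a basis whose last nonzero coordinates occupy the positions of the 1's in $v$. Its weights are the $\epsilon_i-\epsilon_j$ for the edges of $\Gamma_v$. The set $O$ is the union of the quotients of the cells with $v_1=0$ and $v_n=1$.

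For these $v$ the graph $\Gamma_v$ is connected, so the cell has rank $n-1$. All the quotients have type $n-1$, so their Betti numbers add. Lemma 4.1.1 gives the result. ∎

**Example 4.1.4.** A graph with a bridge contributes zero. For $J(6,3)$ this leaves the vertices $000111$ and $001011$. They contribute $5q+9q^2+5q^3+q^4$ and $2q+3q^2+q^3$. The first values of the recurrence are as follows.

| $(n,k)$ | $b_{n,k}(q)$ |
|---|---|
| $(4,2)$ | $q$ |
| $(5,2)$ | $q^2$ |
| $(6,2)$ | $q+q^3$ |
| $(6,3)$ | $6q+10q^2+6q^3+q^4$ |
| $(7,3)$ | $14q+36q^2+36q^3+22q^4+7q^5+q^6$ |

The first two rows agree with [BT1, BT2].

## 4.2 Characters Arising from the Strata

The Schubert cells are not permuted by $W$, so for characters we return to the modules $\mathcal C^p_m$. For a flat $F$ of codimension $p$, put
$$X_F=\{x\in X\mid\mathfrak t_x=F\}=X^F\setminus X_{p-1}.$$
These sets partition $X_p\setminus X_{p-1}$ into finitely many open and closed subsets. Therefore
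$$\mathcal C^p_m=\bigoplus_{\operatorname{codim}F=p}H_c^{p+2m}(T\backslash X_F),\tag{4.1}$$
and $(u,v)\in W\times W$ carries the summand for $F$ to the summand for $uF$.

**Definition 4.2.1.** For $u\in W$, let $\mathcal L^u$ be the poset of flats with $uF=F$, and let $\mu_u$ be its Möbius function. For $F\in\mathcal L^u$ of codimension $p$, for $v\in W$, and for $L$ as in Definition 1.3.1, define
$$\begin{aligned}
d_F(u)&=\det(1-qu\mid F),\\
c_F(u,v)&=(-1)^p\sum_m\operatorname{tr}\big((u,v)\mid H_c^{p+2m}(T\backslash X_F)\big)q^m,\\
P_F(u,v)&=\sum_m\operatorname{tr}\big((u,v)\mid H^{2m}(X^F)\big)q^m,\\
P^L_F(u)&=\sum_m\operatorname{tr}\big(u\mid H^{2m}((G/L)^F)\big)q^m.
\end{aligned}$$

The last two polynomials can be computed from the Weyl groups alone. Let $R_F$ be the coinvariant algebra of $W_F$, that is, the quotient of $\operatorname{Sym}(\mathfrak t^*)$ by the ideal generated by the $W_F$-invariants of positive degree. Write $\operatorname{tr}_q$ for the graded trace, with linear forms in degree one.

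**Lemma 4.2.2.** *Let $F\in\mathcal L^u$. Then $X^F$ has no odd cohomology, and*
$$P_F(u,v)=\sum_{\substack{W_Fw\in W_F\backslash W\\ wvw^{-1}\in W_Fu}}\operatorname{tr}_q(wvw^{-1}\mid R_F),\qquad P_F^L(u)=\frac1{|W_L|}\sum_{v\in W_L}P_F(u,v).$$

*Proof.* A point $gT$ lies in $X^F$ exactly when $gTg^{-1}$ is a maximal torus of $G_F$. By the conjugacy of maximal tori, the components of $X^F$ are the sets $G_FwT/T\cong G_F/T$, one for each coset $W_Fw$. Each has real cohomology $R_F$, with the degrees doubled [Bo].

The pair $(u,v)$ preserves this component exactly when $v'=wvw^{-1}$ lies in $W_Fu$. After choosing representatives in $N$, it acts on $G_F/T$ by
$$gT\mapsto(uv'^{-1})(v'gv'^{-1})T.$$
The first factor lies in the connected group $G_F$ and acts trivially on cohomology. This proves the first formula.

Let $N_L$ be the normalizer of $T$ in $L$. Since $T_F$ is connected, $X^F/W_L=(G/N_L)^F$. The fibers of $(G/N_L)^F\to(G/L)^F$ are fixed sets of tori of $L$ in $L/N_L$. They are acyclic by Lemma 1.4.2(i), so $H^*((G/L)^F)\cong H^*(X^F)^{W_L}$. This proves the second formula. ∎

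**Lemma 4.2.3.** *For every $F\in\mathcal L^u$,*
$$\sum_{\substack{F'\in\mathcal L^u\\F'\supseteq F}}\frac{c_{F'}(u,v)}{d_{F'}(u)}=\frac{P_F(u,v)}{d_{\mathfrak t}(u)}.$$

*Proof.* Apply Theorem 1.4.3 to $M=X^F$. If equivariant cohomology is formed using $EG$, then $(u,v)$ acts on the whole sequence.

Since $M$ has no odd cohomology, the Serre spectral sequence for $H_T^*(M)$ collapses. Thus $H_T^*(M)$ has the same graded trace as $\operatorname{Sym}(\mathfrak t^*)\otimes H^*(M)$, namely $P_F(u,v)/d_{\mathfrak t}(u)$.

By excision, $H_T^*(M_p,M_{p-1})$ is the direct sum of the groups $H_T^*(X^{F'},X^{F'}\cap X_{p-1})$, over the flats $F'\supseteq F$ of codimension $p$. The torus $T_{F'}$ acts trivially on this pair, and $T/T_{F'}$ acts on $X_{F'}$ with finite stabilizers. The $T/T_{F'}$-equivariant cohomology of the pair is therefore $H_c^*(T\backslash X_{F'})$.

After extending scalars to $\mathbb R$, the summand for $F'$ is
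$$\operatorname{Sym}(\mathfrak t^*)\otimes_{\operatorname{Sym}((\mathfrak t/F')^*)}H_c^*(T\backslash X_{F'})\cong\operatorname{Sym}(F'^*)\otimes H_c^*(T\backslash X_{F'}).$$
The isomorphism uses the orthogonal complement of $F'$, so it commutes with $(u,v)$ when $uF'=F'$. The other summands contribute nothing to the trace.

Taking the alternating sum of traces in Theorem 1.4.3, with $*=2m$ weighted by $q^m$, gives the identity. ∎

## 4.3 Characters of the Homology

**Theorem 4.3.1.** *Let $L\supseteq T$ be a closed connected subgroup of $G$. For every $u\in W$,*
$$1+(-1)^r\sum_{m\ge0}\operatorname{tr}\big(u\mid\widetilde H_{r+2m}(T\backslash G/L)\big)q^m=\sum_{\substack{F,F'\in\mathcal L^u\\F\subseteq F'}}\mu_u(F,F')\,\frac{P^L_{F'}(u)}{\det(1-qu\mid\mathfrak t/F)}.$$
*The reduced rational homology vanishes in all other degrees.*

*Proof.* Apply the Hopf trace formula to the exact sequences of Theorem 3.2.2(i). By (4.1), this gives
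$$1+(-1)^r\sum_m\operatorname{tr}\big((u,v)\mid\widetilde H^{r+2m}(Y)\big)q^m=\sum_{F\in\mathcal L^u}c_F(u,v).$$
Let $c^L_F(u)$ be the average of $c_F(u,v)$ over $v\in W_L$. By Theorem 3.2.2(ii), the left side of the formula in the statement equals
$$\sum_{F\in\mathcal L^u}c^L_F(u).\tag{4.2}$$
Lemmas 4.2.2 and 4.2.3 give
$$\sum_{\substack{F'\in\mathcal L^u\\F'\supseteq F}}\frac{c^L_{F'}(u)}{d_{F'}(u)}=\frac{P^L_F(u)}{d_{\mathfrak t}(u)}\qquad(F\in\mathcal L^u).\tag{4.3}$$
By Möbius inversion, this system has the unique solution
$$c_F^L(u)=\frac{d_F(u)}{d_{\mathfrak t}(u)}\sum_{F'\supseteq F}\mu_u(F,F')P^L_{F'}(u).$$
Substituting in (4.2) proves the formula. The last assertion is part of Theorem 3.2.2. ∎

For a flat $F$, let $\chi_F(t)=\sum_{F_0\subseteq F}\mu_1(F_0,F)\,t^{\dim F_0}$. This is the characteristic polynomial of the restriction of the reflection arrangement to $F$.

**Corollary 4.3.2.** *The Betti numbers of $T\backslash G/L$ are given by*
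$$1+(-1)^r\sum_{m\ge0}\dim\widetilde H_{r+2m}(T\backslash G/L)\,q^m=\frac1{(1-q)^r}\sum_{F\in\mathcal L}\chi_F(1-q)\,P^L_F(1).$$
*Moreover, $\widetilde H_i(T\backslash G/L;\mathbb Q)=0$ for $i\le r+1$. In particular, $\widetilde H_i(Q(n,k);\mathbb Q)=0$ for $i\le n$.*

*Proof.* Take $u=1$ in Theorem 4.3.1. We have $\chi_F(1)=0$ unless $F=0$, and $G/L$ is connected. The right side therefore equals $1$ at $q=0$, which shows that $\widetilde H_r=0$. ∎

**Example 4.3.3.** For $S^6=G_2/SU(3)$, the sum over flats is
$$(1+q^3)-q(9+3q)+2q(q+4)=(1-q)^2(1+q).$$
This gives a single class in degree $4$. For $\mathbb HP^2$ the sum is $(1-q)^4$, which gives a single class in degree $5$. Both agree with [Ay].

For the manifold of complete flags in $\mathbb C^4$, the right side of the corollary is $1-4q-6q^2-q^3$. Its orbit space has Betti numbers $4,6,1$ in degrees $5,7,9$.

## 4.4 A Generating Function in Type $A$

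For $\mathbf n\in\mathbb Z_{\ge0}^s$ with $|\mathbf n|=n$, let
$$\mathrm{Fl}_{\mathbf n}=U(n)/\big(U(n_1)\times\cdots\times U(n_s)\big).$$
Its Poincaré polynomial, with $q$ in degree two, is the Gaussian multinomial coefficient $\binom{n}{\mathbf n}_q$. Put $\chi_{\mathbf 0}=1$, and for $n\ge1$ put
$$\chi_{\mathbf n}=h_n+(-1)^{n-1}\sum_{m\ge1}q^m\operatorname{ch}\widetilde H_{n-1+2m}(\mathrm{Fl}_{\mathbf n}/T^n).$$
By the preceding results, $\chi_{\mathbf n}$ determines every rational homology representation of $\mathrm{Fl}_{\mathbf n}/T^n$. Recall that $h_n[\mathbf x/(1-q)]$ is the graded Frobenius characteristic of the polynomial ring in $n$ variables.

**Theorem 4.4.1.** *We have*
$$\sum_{\mathbf n}\chi_{\mathbf n}z^{\mathbf n}=\operatorname{Exp}\left((1-q)\operatorname{Log}\sum_{\mathbf n}\binom{n}{\mathbf n}_q\,h_n\!\left[\frac{\mathbf x}{1-q}\right]z^{\mathbf n}\right).$$

*Proof.* We use the torus $T^n$. This multiplies each $d_F(u)$ by $1-q$ and leaves the solution of (4.3) unchanged. The flats are now the spaces $F_\pi\subseteq\mathbb R^n$ of vectors that are constant on the blocks of a set partition $\pi$. We have $F_\pi\supseteq F_\sigma$ exactly when $\pi$ refines $\sigma$. For $n=1$, both (4.2) and (4.3) hold trivially.

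Define a purely even graded species by
$$M[B]=\mathbb Q[t_i:i\in B]\otimes\bigoplus_{|\mathbf n|=|B|}H^*(\mathrm{Fl}_{\mathbf n}(\mathbb C^B)),$$
where each $t_i$ has degree $q$. Permutations act trivially on the cohomology factor, because the unitary group is connected. Hence the series inside $\operatorname{Log}$ is $1+\operatorname{ch}M$.

Put $e=(1-q)\operatorname{Log}(1+\operatorname{ch}M)$. Its coefficient of $q^mz^{\mathbf n}$ is an integral symmetric function of degree $|\mathbf n|$. We may therefore choose a graded species $E$ with $\operatorname{ch}E=e$.

Let $E'[B]=E[B]\otimes\mathbb Q[t]$, where $t$ has degree $q$. Then $\operatorname{ch}E'=e/(1-q)$. By Lemma 1.2.2(i), $M$ has the same characteristic as the species $B\mapsto\bigoplus_\pi E'(\pi)$.

Now let $u\in S_n$ preserve a set partition $\sigma$. By Lemma 1.2.2(ii), it has the same graded supertrace on
$$M(\sigma)\qquad\text{and on}\qquad\bigoplus_{\pi\text{ refines }\sigma}E'(\pi).$$
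We compare the coefficients of $z^{\mathbf n}$, with $L$ chosen so that $G/L=\mathrm{Fl}_{\mathbf n}$.

The fixed set $\mathrm{Fl}_{\mathbf n}^{F_\sigma}$ is the disjoint union of the products $\prod_{B\in\sigma}\mathrm{Fl}_{\mathbf n_B}(\mathbb C^B)$ with $\sum\mathbf n_B=\mathbf n$. So the first coefficient is $P^L_{F_\sigma}(u)/d_{\mathbb R^n}(u)$.

For $u$-stable $\pi$, let $e_\pi(u)$ be the coefficient of $z^{\mathbf n}$ in the supertrace on $E(\pi)$. The space $E'(\pi)$ is $E(\pi)$ tensored with a polynomial ring having one variable for each block. So the second coefficient is $\sum_\pi e_\pi(u)/d_{F_\pi}(u)$, summed over the $u$-stable refinements of $\sigma$.

The $e_\pi(u)$ thus solve (4.3), and hence $e_\pi(u)=c^L_{F_\pi}(u)$. By (4.2), $\chi_{\mathbf n}$ is the characteristic of the $z^{\mathbf n}$-part of $\bigoplus_\pi E(\pi)$. Lemma 1.2.2(i) now gives $\sum\chi_{\mathbf n}z^{\mathbf n}=\operatorname{Exp}(e)$. ∎

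**Corollary 4.4.2.** *With the convention $b_{n,0}=b_{n,n}=0$, the Betti numbers of all the spaces $\mathrm{Gr}(n,k)/T^n$ are given by*
$$\sum_{0\le k\le n}\big(1-(-1)^nb_{n,k}(q)\big)\,y^k\frac{x^n}{n!}=\left(\sum_{0\le k\le n}\binom nk_q\,\frac{y^kx^n}{n!\,(1-q)^n}\right)^{1-q}.$$

*Proof.* Take $s=2$, $z_1=xy$ and $z_2=x$. Send the first power sum in $\mathbf x$ to $1$ and the others to $0$. This sends the characteristic of an $S_n$-module to its dimension divided by $n!$. On the series in Theorem 4.4.1, it turns $\operatorname{Exp}$ and $\operatorname{Log}$ into $\exp$ and $\log$. ∎

**Example 4.4.3.** The smallest Grassmannian with $3\le k\le n-3$ is $\mathrm{Gr}(6,3)$, whose orbit space has dimension $13$. Write $S^\lambda$ for the irreducible representation of $S_6$ indexed by $\lambda$. The nonzero reduced rational homology groups of $Q(6,3)$ are
$$\begin{aligned}
H_7&\cong S^{[2,2,2]}\oplus S^{[1^6]},&\qquad H_9&\cong S^{[2,2,1,1]}\oplus S^{[1^6]},\\
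H_{11}&\cong S^{[2,1^4]}\oplus S^{[1^6]},&\qquad H_{13}&\cong S^{[1^6]}.
\end{aligned}$$
Their dimensions $6,10,6,1$ agree with those obtained from Tutte polynomials in Example 4.1.4.
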